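\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}
\newcommand{\GC}{\mathcal G^{\mathbb C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Yang--Mills--Higgs flow on Higgs $G$--bundles]{The
Yang--Mills--Higgs flow on Higgs $G$--bundles via the Chern--Weil formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected complex reductive group and $X$ a compact Riemann
surface. Biswas and Wilkin proved that the Yang--Mills--Higgs flow starting
at a Higgs $G$--bundle on $X$ converges to the graded object of its
Harder--Narasimhan and socle reductions. We give a short proof which does not
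assume the case of vector bundles. One Chern--Weil identity yields both a
global {\L}ojasiewicz inequality, which makes the flow converge, and the
energy bound which identifies the limit. No gauge fixing, Uhlenbeck
compactness or real analyticity is used.
\end{abstract}

\maketitle

\section{Introduction}

Atiyah and Bott \cite{AB} proposed the Yang--Mills functional as a Morse
function on the space of holomorphic bundles over a compact Riemann surface.
The analysis was supplied by Daskalopoulos \cite{Da} and by R{\aa}de
\cite{Ra}, who proved convergence of the gradient flow using a
{\L}ojasiewicz--Simon inequality. Wilkin \cite{Wi} carried these methods over
to Higgs vector bundles. He showed that the flow converges smoothly, that the
Morse and Harder--Narasimhan stratifications agree, and that the limit is the
graded object of the Harder--Narasimhan--Seshadri filtration.

Biswas and Wilkin \cite{BW} deduced from \cite{Wi} the corresponding theorem
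for principal bundles. Their argument uses Chevalley's theorem, the tensor
product theorems for semistable and polystable Higgs bundles, and the socle
filtration of the adjoint bundle. Later Trautwein \cite{Tr1} studied the
limits of the Yang--Mills flow for general structure groups by moment map
methods, taking R{\aa}de's theorem as given; in \cite{Tr2} he extended
R{\aa}de's analysis to gauged holomorphic maps. Our aim is to prove the
theorem of Biswas and Wilkin directly, analysis included.

To state it, let $X$ be a compact connected Riemann surface with a K\"ahler
metric, and let $G$ be a connected complex reductive group with maximal
compact subgroup $K$. Let $E^0_K$ be a $C^\infty$ principal $K$--bundle on
$X$, and put $E^0_G=E^0_K\times_KG$. A \emph{pair}
$x=(\overline\partial,\theta)$ consists of a holomorphic structure on $E^0_G$
and a form $\theta\in A^{1,0}(\ad(E^0_G))$. It is a \emph{Higgs pair} if
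$\overline\partial\theta=0$. Writing $F$ for the curvature of the Chern
connection, the Yang--Mills--Higgs functional is
$$
f(x)\,=\,{\rm YMH}_G(x)\,=\,\|F+[\theta,\theta^*]\|^2 .
$$
For a Higgs pair $x$, we denote by $\Gr(x)$ the Higgs $G$--bundle obtained
from the Harder--Narasimhan reduction of $x$ followed by a socle reduction
(see Section \ref{sec:red}).

\begin{theorem}[{\cite[Theorem 1.1]{BW}}]\label{main}
The downward gradient flow of ${\rm YMH}_G$ starting at a Higgs pair $x$
exists for all $t\geq0$ and consists of Higgs pairs. It converges in the
$C^\infty$ topology to a Higgs pair which is isomorphic, as a Higgs
$G$--bundle, to $\Gr(x)$.
\end{theorem}

The proof rests on the following observation. If the gradient of $f$ is
small, then the eigenvalues of $\sqrt{-1}\Lambda(F+[\theta,\theta^*])$ are
almost constant. Grouping them into clusters splits the associated vector
bundle, and the summands have integer degrees. The Chern--Weil formula then
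gives
$$
\dist(f(x),\Gamma)\,\leq\,C\sup_X|\operatorname{grad}f(x)|^{4/3}
$$
for \emph{every} pair $x$, where $\Gamma\subset\mathbb R$ is a fixed
arithmetic progression. Because this holds everywhere, the flow need not first
be brought near a critical point, and it has finite length by one
integration. To find the limit, we move $x$ within its isomorphism class
towards a critical point representing $\Gr(x)$. The same Chern--Weil formula
shows that a flow starting there has almost no energy to lose, so it hardly
moves.

Besides textbook Lie theory and analysis (short time existence for parabolic
equations, the maximum principle, elliptic and Sobolev estimates), two results
are quoted. One is the existence of the Harder--Narasimhan reduction, which is
needed to state the theorem. The other is the Hitchin--Kobayashi
correspondence, used once to produce the critical point just mentioned; it
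plays no part in the convergence. No result of \cite{BW}, \cite{Wi},
\cite{Ra} or \cite{Da} is used.

Several ideas are borrowed. Inequalities with the above exponent are known for
finite dimensional moment maps, by work of Neeman \cite{Ne}, Woodward
\cite{Wo} and, in a global form, Fisher \cite{Fi}. The passage from such an
inequality to finite length is due to {\L}ojasiewicz. The construction of the
flow, the bounds along it and the comparison of two solutions follow Donaldson
\cite{Do} and Simpson \cite{Si1,Si2}. The lower bound for the energy is that
of \cite{AB}. The final step adapts the uniqueness argument of Chen and Sun
\cite{CS}, also used in \cite{GRS,Tr1}. What appears to be new is the
Chern--Weil proof of the gradient inequality, and the shortening of the whole
argument that results from it.

Section \ref{sec:ymh} proves the gradient inequality (Proposition \ref{loj}).
Section \ref{sec:conv} deduces convergence (Theorem \ref{conv}), and Section
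\ref{sec:red} identifies the limit.

\section{The Yang--Mills--Higgs functional}\label{sec:ymh}

As in \cite{BW}, norms are defined using a faithful representation
$G\subset{\rm GL}(V)$, a $K$--invariant Hermitian product on $V$, and the
product $\tr(ab^*)$ on endomorphisms. The subgroup $G$ is closed, and it is
stable under adjoints and polar decomposition. Put $r=\dim V$, and let
$W=E^0_K(V)$ be the associated Hermitian vector bundle. We regard $\ad(E^0_G)$
as a subbundle of ${\rm End}(W)$, and the gauge groups $\cG\subset\GC$ of
$E^0_K$ and $E^0_G$ as groups of automorphisms of $W$.

Pointwise norms are written $|\cdot|$, while $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2$. The affine space of pairs carries
the $L^2$ metric. Scaling the metric of $X$ only rescales time along the flow,
so we assume that $X$ has area $2\pi$. The letters $c$ and $C$ denote positive
constants, which may change from line to line.

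Let $x=(\overline\partial,\theta)$ be a pair, with Chern connection
$\nabla=\partial+\overline\partial$. Define operators on $W$ by
$$
D=D_x=\overline\partial+\theta ,\qquad D'=\partial+\theta^* .
$$
They act on ${\rm End}(W)$ by commutators, and $\GC$ acts on pairs by
$D_{gx}=gD_xg^{-1}$. Pointwise formulas will be written at the center of a
holomorphic normal coordinate $z$ with $|dz|=1$, where $\theta=\varphi\,dz$.
We have $f=\|\mu\|^2$, where
\begin{equation}\label{mu}
\mu=\mu(x)=\sqrt{-1}\Lambda(F+[\theta,\theta^*])
=[\nabla_z,\nabla_{\bar z}]+[\varphi,\varphi^*]
\end{equation}
is a Hermitian section of $\ad(E^0_G)$. Integration by parts gives
\begin{equation}\label{bochner}
\langle\mu u,u\rangle=\|D'u\|^2-\|Du\|^2
\end{equation}
for sections $u$ of $W$, or of any Hermitian vector bundle equipped with a
pair.

The derivative of \eqref{mu} in the direction $a=\alpha\,d\bar z+\psi\,dz$ is
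$\eta+\eta^*$, where $\eta=\nabla_z\alpha-[\varphi^*,\psi]=-D^*a$. Hence
$df(a)=-4\operatorname{Re}\langle D\mu,a\rangle$. After rescaling time by the
factor $4$, the downward gradient flow is
\begin{equation}\label{flow}
\dot x=D\mu=\overline\partial\mu+[\theta,\mu],
\qquad\text{and then}\qquad \dot f=-4\|\dot x\|^2 .
\end{equation}

Let $W=W_1\oplus\dots\oplus W_n$ be a $C^\infty$ orthogonal decomposition into
nonzero subbundles, with projections $\pi_i$. For $i\neq j$, the operator
$b_{ij}=\pi_i\circ D\circ\pi_j$ is a $1$--form with values in
${\rm Hom}(W_j,W_i)$. Put
$$
\nu_i=\frac{\deg W_i}{\operatorname{rank}W_i},\qquad
\nu=\sum_i\nu_i\pi_i,\qquad \Gamma=\frac{2\pi}{r!}\,\mathbb Z .
$$
Note that $\|\nu\|^2=2\pi\sum_i(\deg W_i)^2/\operatorname{rank}W_i$ belongs to
$\Gamma$.

\begin{lemma}\label{cw}
For every pair $x$ and every such decomposition,
\begin{gather}
\int_X\tr\big(\pi_i(\mu-\nu)\big)
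=\sum_{j\neq i}\big(\|b_{ij}\|^2-\|b_{ji}\|^2\big),\label{cw1}\\
f(x)=\|\nu\|^2+\|\mu-\nu\|^2
+2\sum_{i\neq j}(\nu_i-\nu_j)\|b_{ij}\|^2 .\label{cw2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\nabla=\widehat\nabla+\beta\,d\bar z-\beta^*dz$, where $\widehat\nabla$
is a direct sum of connections on the $W_i$ and $\beta$ has zero diagonal
blocks. By \eqref{mu}, the diagonal blocks of $\mu$ are those of
$$
[\widehat\nabla_z,\widehat\nabla_{\bar z}]+[\beta,\beta^*]
+[\varphi,\varphi^*].
$$
Take the trace on $W_i$. The first term integrates to
$2\pi\deg W_i=\int_X\tr(\pi_i\nu)$, and the other two give
$\sum_{j\neq i}(|b_{ij}|^2-|b_{ji}|^2)$. This proves \eqref{cw1}. For
\eqref{cw2}, insert \eqref{cw1} in
$\|\mu\|^2=\|\nu\|^2+\|\mu-\nu\|^2+2\langle\mu-\nu,\nu\rangle$.
\end{proof}

\begin{proposition}\label{loj}
There is a constant $C$, depending only on $X$ and $r$, such that every pair
$x$ satisfies
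$$
\dist(f(x),\Gamma)\,\leq\,C\sup_X|D\mu|^{4/3}.
$$
\end{proposition}

\begin{proof}
Take any $\delta>0$ with $|D\mu|\leq\delta^3$ on $X$. We must show that
$\dist(f(x),\Gamma)\leq C\delta^2$. The left side is at most $\pi$, so we may
assume that $\delta$ is smaller than a constant depending on $X$.

Since $\mu$ is Hermitian,
$|\nabla\mu|=\sqrt2\,|\overline\partial\mu|\leq\sqrt2\,\delta^3$. By parallel
transport and the min--max principle, each of the $r$ ordered eigenvalues of
$\mu$ varies over $X$ by at most
$\sqrt2\,\delta^3\operatorname{diam}X\leq\delta/4$. At one point of $X$, cut
the ordered list of eigenvalues into groups wherever two neighbors differ by
more than $\delta$. Let $\Sigma_i\subset\mathbb R$ be the set of all values
taken on $X$ by the eigenvalues in the $i$--th group. Then
$$
\operatorname{diam}\Sigma_i\leq r\delta,\qquad
\gamma_{ij}:=\dist(\Sigma_i,\Sigma_j)\geq\delta/2\quad(i\neq j).
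$$
The corresponding sums of eigenspaces therefore form a $C^\infty$ orthogonal
decomposition $W=\bigoplus W_i$, with $\mu=\bigoplus\mu_i$.

For $i\neq j$, the $(i,j)$ block of $D\mu$ is $b_{ij}\mu_j-\mu_ib_{ij}$. In
orthonormal eigenbases, its entries are those of $b_{ij}$ multiplied by
numbers of modulus at least $\gamma_{ij}$. Hence
\begin{equation}\label{offdiag}
|b_{ij}|^2\leq\delta^6/\gamma_{ij}^2\leq4\delta^4 .
\end{equation}
By \eqref{cw1}, the slope $\nu_i$ is within $C\delta^4$ of the average over
$X$ of the eigenvalues of $\mu_i$, and so within $C\delta$ of every point of
$\Sigma_i$. Consequently
$$
|\mu-\nu|\leq C\delta,\qquad
|\nu_i-\nu_j|\leq\gamma_{ij}+C\delta\leq C\gamma_{ij}.
$$
Now \eqref{cw2} and \eqref{offdiag} give
$$
\big|f(x)-\|\nu\|^2\big|\leq C\delta^2+C\sum_{i\neq j}\delta^6/\gamma_{ij}
\leq C\delta^2 .
$$

So far this proves the inequality with exponent $2/3$, and the hypothesis was
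used with room to spare. Assume only that $|D\mu|\leq\delta^{3/2}$. For small
$\delta$ the eigenvalues still vary by at most
$\sqrt2\,\delta^{3/2}\operatorname{diam}X\leq\delta/4$, so the same
decomposition exists, and \eqref{offdiag} becomes
$|b_{ij}|^2\leq\delta^3/\gamma_{ij}^2\leq4\delta$. By \eqref{cw1}, $\nu_i$ is
still within $C\delta$ of every point of $\Sigma_i$. Therefore
$$
\big|f(x)-\|\nu\|^2\big|\leq C\delta^2+C\sum_{i\neq j}\delta^3/\gamma_{ij}
\leq C\delta^2 .
$$
Since $\|\nu\|^2\in\Gamma$, letting $\delta$ decrease to
$\sup_X|D\mu|^{2/3}$ proves the proposition.
\end{proof}

\section{Convergence of the flow}\label{sec:conv}

Let $x(t)$ be a smooth solution of \eqref{flow} starting at a Higgs pair $x$.
Define $g(t)\in\GC$ by
\begin{equation}\label{g}
\dot g=-\mu(x(t))\,g,\qquad g(0)=1 .
\end{equation}
Then $g^{-1}D_{x(t)}g$ has derivative zero. Thus $x(t)=g(t)x$, and in
particular $x(t)$ is a Higgs pair. The section $h=g^*g$ satisfies
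$$
h^{-1}\dot h=-2g^{-1}\mu(gx)g
=-2\mu(x)-2\sqrt{-1}\Lambda D_x(h^{-1}D_x'h),\qquad h(0)=1 .
$$
This is Donaldson's heat equation. It is a strictly parabolic equation for a
section of the bundle with fiber $\exp(\sqrt{-1}\,{\rm Lie}(K))$, so it has a
unique smooth solution for a short time. Conversely, $g$ is recovered from $h$
by solving $\dot g=\frac12gh^{-1}\dot h$ with $g(0)=1$. Hence \eqref{flow} has
a unique smooth solution on a maximal interval $[0,T)$.

Below, $\nabla$ is the connection of $x(t)$, coupled with the Levi--Civita
connection. The $C^k$ norms are taken with a fixed connection $\nabla_0$. Fix
a set $B$ of Higgs pairs that is bounded in every $C^k$. We consider solutions
starting in $B$. \emph{Constants may depend on $B$ and on the order of
differentiation, but not on the solution or on $t$.}

\begin{lemma}\label{bounds}
For each $k\geq0$ we have $|\nabla^k\mu|+|\nabla^k\theta|\leq C$ on
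$X\times[0,T)$.
\end{lemma}

\begin{proof}
Put $\square=\partial_t+\nabla^*\nabla$. For any section $s$ we have, with the
pointwise inner product,
$\square|s|^2=2\operatorname{Re}(\square s,s)-2|\nabla s|^2$. We claim that
\begin{equation}\label{heat}
\square\mu=-[\varphi^*,[\varphi,\mu]]-[\varphi,[\varphi^*,\mu]],\qquad
\square\theta=-[[\varphi,\varphi^*],\theta]+\kappa\theta ,
\end{equation}
where the function $\kappa$ is $\sqrt{-1}\Lambda$ of the curvature of the
canonical bundle of $X$. The first equation is the derivative of \eqref{mu} in
the direction $D\mu$. For the second, $\nabla_{\bar z}\theta=0$ gives
$$
\nabla^*\nabla\theta=[\nabla_z,\nabla_{\bar z}]\theta
=[\mu-[\varphi,\varphi^*],\theta]+\kappa\theta ,
$$
to which we add $\dot\theta=[\theta,\mu]$.

From \eqref{heat} we obtain
$$
\square|\mu|^2\leq0,\qquad
\square|\theta|^2\leq-2|[\varphi,\varphi^*]|^2+C|\theta|^2 .
$$
Let $\varrho$ denote the spectral radius. A normal nilpotent matrix is zero,
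so $|[\varphi,\varphi^*]|+\varrho(\varphi)^2\geq c|\varphi|^2$ by homogeneity
and compactness. The flow conjugates $\varphi$, so $\varrho(\varphi)$ is
bounded. It follows that $\square|\theta|^2\leq C-|\theta|^2$. The maximum
principle now bounds $w=(\mu,\theta)$.

The commutator $[\square,\nabla]s$ is a sum of contractions of
$\dot\nabla\otimes s$, $\Omega\otimes\nabla s$ and $\nabla\Omega\otimes s$,
where $\Omega$ stands for the curvatures of the bundles involved. Here
$\dot\nabla$ is linear in $\nabla\mu$ by \eqref{flow}, and $\Omega$ is a real
polynomial in $w$ and $\kappa$ by \eqref{mu}. By \eqref{heat} and induction,
$\square\nabla^kw$ is therefore a sum of products of derivatives of $w$ and
$\kappa$, each product containing at most $k$ derivatives in all. If
$w,\dots,\nabla^{k-1}w$ are bounded, it follows that
$$
\square|\nabla^jw|^2\leq-2|\nabla^{j+1}w|^2+C(1+|\nabla^jw|^2),
\qquad 0\leq j\leq k .
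$$
For a large constant $M$, the function $q=|\nabla^kw|^2+M|\nabla^{k-1}w|^2$
then satisfies $\square q\leq C-q$, and the maximum principle bounds it.
\end{proof}

\begin{theorem}\label{conv}
The solution starting at $x\in B$ exists for all $t\geq0$ and converges in
$C^\infty$ to a Higgs pair $x_\infty$. If $f(x)-f(x_\infty)\leq\pi/r!$, then
for each $k$,
\begin{equation}\label{length}
\|x_\infty-x\|_{C^k}\leq C\big(f(x)-f(x_\infty)\big)^{1/12}.
\end{equation}
\end{theorem}

\begin{proof}
Put $v=\dot x=D\mu$ and $N_k(t)=\sum_{j\leq k}\sup_X|\nabla^jv|$. Each $N_k$
is bounded, by Lemma \ref{bounds}.

Suppose that $\int_0^TN_k\,dt$ is finite for all $k$. Then
\begin{equation}\label{fixed}
\|v\|_{C^k}\leq C'N_k ,
\end{equation}
where $C'$ depends only on $B$, $k$ and upper bounds for these integrals. This
follows by induction on $k$: the case $k-1$ bounds $x(t)$ in $C^{k-1}$, and
expressing $\nabla_0^k$ in terms of $\nabla$ involves only $k-1$ derivatives
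of $\nabla-\nabla_0$. So in this situation $x(t)$ converges in $C^\infty$ as
$t\to T$, necessarily to a Higgs pair. If $T$ were finite, this would apply,
and the solution could be continued past $T$. Hence $T=\infty$, and it remains
to estimate the integrals.

Integration by parts gives
$\|\nabla^jv\|^2\leq\sqrt2\,\|\nabla^{j-1}v\|\,\|\nabla^{j+1}v\|$, and hence
$\|\nabla^jv\|\leq C\|v\|^{1-j/m}\|\nabla^mv\|^{j/m}$ for $0<j<m$. Taking
$m=10j$, we find $\|\nabla^jv\|\leq C\|v\|^{9/10}$; this also holds for $j=0$,
as $v$ is bounded. Kato's inequality $|d|s||\leq|\nabla s|$ and the embeddings
$W^{1,2}\subset L^4$ and $W^{1,4}\subset C^0$ for functions on $X$ give
$\sup_X|s|\leq C(\|s\|+\|\nabla s\|+\|\nabla^2s\|)$, with $C$ independent of
the connection. Therefore
\begin{equation}\label{interp}
N_k\leq C\|v\|^{9/10},
\end{equation}
and Proposition \ref{loj} yields $\dist(f(x(t)),\Gamma)\leq C\|v\|^{6/5}$.

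By \eqref{flow}, $f(x(t))$ decreases to a limit $f_\infty$, and $\|v\|\to0$
along a sequence of times tending to infinity. Thus $f_\infty\in\Gamma$. Put
$e(t)=f(x(t))-f_\infty$, and choose $t_0$ with $e(t_0)\leq\pi/r!$. For
$t\geq t_0$ we have $e=\dist(f,\Gamma)\leq C\|v\|^{6/5}$. As long as $e>0$,
$$
-\frac{d}{dt}\,e^{1/12}=\tfrac13\,e^{-11/12}\|v\|^2\geq c\,\|v\|^{9/10},
$$
and if $e$ reaches zero, then $v$ vanishes from that time on. Together with
\eqref{interp}, this gives
$$
\int_{t_0}^\infty N_k\,dt\leq C\,e(t_0)^{1/12}.
$$
So the flow converges. If $e(0)\leq\pi/r!$, we can take $t_0=0$. The integrals
are then bounded in terms of $B$, and \eqref{length} follows by integrating
\eqref{fixed}.
\end{proof}

Since $B$ may be a single point, $x_\infty$ is defined for every Higgs pair
$x$. We next compare the limits of isomorphic pairs.

\begin{lemma}\label{cpt}
Let $x_n\to x$ and $u_nx_n\to\tilde x$ in $C^\infty$, where $u_n\in\GC$, and
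suppose that $u_n$ and $u_n^{-1}$ are bounded in $L^2$. Then a subsequence of
$u_n$ converges in $C^\infty$ to some $u\in\GC$, and $ux=\tilde x$.
\end{lemma}

\begin{proof}
For a fixed holomorphic structure $\overline\partial_0$, we have
$\overline\partial_0u_n=u_n\alpha_n-\tilde\alpha_nu_n$, with $\alpha_n$ and
$\tilde\alpha_n$ bounded in every $C^k$. The elliptic estimate for
$\overline\partial_0$ bounds $u_n$ in each Sobolev norm in turn, and likewise
$u_n^{-1}$. So a subsequence converges smoothly to an invertible $u$, which
lies in $\GC$ because $G$ is closed in ${\rm GL}(V)$.
\end{proof}

\begin{lemma}\label{orbit}
If $x$ is a Higgs pair and $\tilde x\in\GC x$, then
$\tilde x_\infty\in\cG x_\infty$.
\end{lemma}

\begin{proof}
Write $\tilde x=u_0x$, and put $u(t)=\tilde g(t)u_0g(t)^{-1}$, with $g$ and
$\tilde g$ as in \eqref{g}. Then $u(t)x(t)=\tilde x(t)$ and
$\dot u=-(\tilde\mu u-u\mu)$. Give ${\rm Hom}(W,W)$ the pair induced by $x(t)$
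on the source and $\tilde x(t)$ on the target, with operators $\mathbb D$ and
$\mathbb D'$. Since $\mathbb Du=0$, formula \eqref{bochner} gives
$$
\frac{d}{dt}\|u\|^2=-2\langle\tilde\mu u-u\mu,u\rangle=-2\|\mathbb D'u\|^2 .
$$
So $\|u\|$ is bounded, and $\|\mathbb D'u\|\to0$ along a sequence of times
tending to infinity. By symmetry, $\|u^{-1}\|$ is bounded too. Lemma \ref{cpt}
provides $u_\infty\in\GC$ with $u_\infty x_\infty=\tilde x_\infty$ and
$\mathbb D'u_\infty=0$. Thus $u_\infty$ intertwines the connections, the Higgs
fields and the adjoints of the Higgs fields of the two limits. It follows that
$u_\infty^*u_\infty$ is parallel and commutes with the Higgs field of
$x_\infty$. Hence $u_\infty(u_\infty^*u_\infty)^{-1/2}\in\cG$ also takes
$x_\infty$ to $\tilde x_\infty$.
\end{proof}

\section{Reduction of structure group and the limit}\label{sec:red}

A \emph{reduction} of a Higgs $G$--bundle $(E_G,\theta)$ to a parabolic
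subgroup $P$ is a holomorphic reduction $E_P\subset E_G$ such that $\theta$
takes values in $\ad(E_P)$. Dividing by the unipotent radical of $P$ gives its
\emph{Levi bundle}, which is a Higgs bundle for the Levi quotient of $P$. The
reduction is \emph{admissible} if $\deg E_P(\chi)=0$ for all characters $\chi$
of $P$ that are trivial on the center of $G$. The Higgs bundle is
\emph{semistable} (respectively, \emph{stable}) if $\deg\ad(E_P)\leq0$
(respectively, $<0$) for all reductions to proper parabolic subgroups; it is
enough to test maximal ones. It is \emph{polystable} if it is induced from a
stable Higgs bundle for a Levi factor of a parabolic subgroup $P\subseteq G$,
in such a way that the resulting reduction to $P$ is admissible.

We quote two results.

\smallskip\noindent
\textbf{Harder--Narasimhan reduction} \cite{DP}. \emph{Every Higgs $G$--bundle
has a reduction $E_P$, unique up to conjugation, with the following
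properties. Its Levi bundle $(E_L,\theta_L)$ is semistable, and
$\deg E_P(\chi)>0$ for each nontrivial character $\chi$ of $P$ that is a
nonnegative combination of the simple roots of a Borel subgroup contained in
$P$.}

\smallskip\noindent
\textbf{Hitchin--Kobayashi correspondence} (\cite{BS}, extending
\cite{Hi,Si1}; see also \cite{GGM}). \emph{Let $H$ be a connected complex
reductive group with maximal compact subgroup $K_H$. A polystable Higgs
$H$--bundle on $X$ has a $C^\infty$ reduction to $K_H$ for which
$\sqrt{-1}\Lambda(F+[\theta,\theta^*])$ is a constant central element of
${\rm Lie}(H)$.}

\smallskip
Let $x$ be a Higgs pair with Harder--Narasimhan reduction $E_P$. Choose an
admissible reduction $E_Q$ of $(E_L,\theta_L)$ to a parabolic subgroup
$Q\subseteq L$ whose Levi bundle $(E_H,\theta_H)$ is polystable. Choosing Levi
factors makes $H$ a subgroup of $G$, well defined up to conjugation. We define
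$\Gr(x)$ by extending the structure group of $(E_H,\theta_H)$ to $G$. The
socle reductions of \cite[Definition 4.3]{BW} are the choices with $Q$
maximal. We prove Theorem \ref{main} for every choice, so no uniqueness
statement is needed. Choices exist, and hence so do maximal ones, by the usual
Jordan--H\"older argument (cf.\ \cite{Gr}):

\begin{lemma}
The semistable Higgs bundle $(E_L,\theta_L)$ has an admissible reduction with
stable Levi bundle.
\end{lemma}

\begin{proof}
Take an admissible reduction $E_Q$ with $\dim Q$ minimal, allowing $Q=L$.
Suppose that its Levi bundle has a reduction $E_{Q'}$ to a maximal proper
parabolic subgroup, with $\deg\ad(E_{Q'})\geq0$. This degree is that of the
character $\chi$ by which $Q'$ acts on the determinant of its nilradical. The
preimage of $E_{Q'}$ in $E_Q$ is a reduction $E_{Q_1}$ of $(E_L,\theta_L)$,
with $Q_1\subsetneq Q$. The nilradical of ${\rm Lie}(Q)$ contributes degree
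zero by admissibility, so semistability gives
$\deg\ad(E_{Q'})=\deg\ad(E_{Q_1})\leq0$. Thus $\chi$ has degree zero. The
characters of $Q_1$ trivial on the center of $L$ are spanned over $\mathbb Q$
by $\chi$ and those of $Q$. So $E_{Q_1}$ is admissible, contradicting
minimality.
\end{proof}

\begin{lemma}\label{model}
There is a Higgs pair $y$ on $E^0_G$, isomorphic to $\Gr(x)$, such that
\begin{enumerate}
\item $y$ is the $C^\infty$ limit of a sequence in $\GC x$, and
\item $f(gx)\geq f(y)$ for all $g\in\GC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subset P$ and $E_R\subset E_P$ be the preimages of $Q$ and $E_Q$. Then
$E_R$ is a reduction of $x$ to the parabolic subgroup $R$ of $G$, with Levi
bundle $(E_H,\theta_H)$. We use the Levi factors
$H=R\cap R^*\subset L=P\cap P^*$, so that $K_H=K\cap H$ is maximal compact in
$H$.

As $R/H$ is contractible, $E_R$ has a $C^\infty$ reduction to $H$, which the
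projection $E_R\to E_H$ identifies with $E_H$. Let
$E_{K_H}\subset E_H\subset E^0_G$ be given by the Hitchin--Kobayashi
correspondence. Any two reductions of $E^0_G$ to $K$ differ by an element of
$\GC$. After moving $x$ and its reductions by such an element, we may assume
that $E_{K_H}\subset E^0_K$. Let $y$ be the pair on $E^0_G$ induced by
$(E_H,\theta_H)$. It represents $\Gr(x)$, and $\mu(y)=\lambda$ is a constant
Hermitian element of the center of ${\rm Lie}(H)$.

(1) The $1$--form $x-y$ takes values in $E_H(\mathfrak u)$, where
$\mathfrak u$ is the nilradical of ${\rm Lie}(R)$. Choose $\xi$ in the center
of ${\rm Lie}(H)$ such that $\ad\xi$ has positive eigenvalues on
$\mathfrak u$. For $s\in\mathbb R$, the element $\exp(-s\xi)$ defines a gauge
transformation in $\GC$ which fixes $y$. Hence
$$
\exp(-s\xi)\,x=y+\exp(-s\ad\xi)(x-y)\longrightarrow y
$$
in $C^\infty$ as $s\to\infty$.

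(2) For each character $\chi$ of $H$, the Chern--Weil formula gives
$$
\deg E_H(\chi)=\frac1{2\pi}\int_Xd\chi(\mu(y))=d\chi(\lambda).
$$
Let $Z$ be the center of $L$. The image of $\lambda$ in ${\rm Lie}(H/Z)$ is
central, and by admissibility it is annihilated by all characters of the
reductive group $H/Z$. It is therefore zero, so $\lambda$ is central in
${\rm Lie}(L)$.

Let $\mathfrak n$ be an eigenspace of $\ad\lambda$ in the nilradical of
${\rm Lie}(P)$, with eigenvalue $a$. It is an $L$--module, and its determinant
defines a character $\chi$ of $P$ which is a nonempty sum of positive roots.
The Harder--Narasimhan condition gives
$a\dim\mathfrak n=d\chi(\lambda)=\deg E_P(\chi)>0$. Thus all eigenvalues of
$\ad\lambda$ on ${\rm Lie}(P)$ are nonnegative.

Let $V_1,\dots,V_n$ be the eigenspaces of $\lambda$ in $V$, with eigenvalues
$\lambda_1>\dots>\lambda_n$, and put $W_i=E_H(V_i)$. The operator $D_y$
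preserves the orthogonal decomposition $W=\bigoplus W_i$. So \eqref{cw1} gives
$\nu_i=\lambda_i$, and therefore $f(y)=\|\nu\|^2$. By the previous paragraph,
$P$ preserves each $V_1\oplus\dots\oplus V_i$. Hence $D_{gx}$ preserves each
subbundle $g(W_1\oplus\dots\oplus W_i)$. Split this filtration orthogonally.
The summands have the same ranks and degrees as the $W_i$, and $b_{ij}=0$ for
$i>j$. Every term of \eqref{cw2} for $gx$ is then nonnegative, so
$f(gx)\geq\|\nu\|^2=f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{conv}, the flow starting at $x$ exists for all time and
converges to a Higgs pair $x_\infty$. Take $y$ as in Lemma \ref{model}, and a
sequence $x^n\in\GC x$ converging to $y$ in $C^\infty$. The flow starting at
$x^n$ stays in $\GC x$, so its limit satisfies $f(x^n_\infty)\geq f(y)$. Thus
$$
0\leq f(x^n)-f(x^n_\infty)\leq f(x^n)-f(y)\longrightarrow0 .
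$$
Applying \eqref{length} to the bounded set $B=\{x^n\}_{n\geq1}$, we conclude
that $x^n_\infty\to y$ in $C^\infty$. By Lemma \ref{orbit}, we have
$x^n_\infty=u_nx_\infty$ with $u_n\in\cG$. Unitary gauge transformations are
bounded in $L^2$, so Lemma \ref{cpt} gives $u\in\GC$ with $ux_\infty=y$. Hence
$x_\infty$ is isomorphic to $\Gr(x)$ as a Higgs $G$--bundle.
\end{proof}

\end{document}
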